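\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tb}{\mathbf{tb}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
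\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Rep}{Rep}

\title[Rulings, representations and skein polynomials]{Rulings, representations and skein polynomials for Legendrian graphs of arbitrary valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Kauffman--Vogel polynomial to rigid-vertex graphs of any even valency and show that it contains the ungraded ruling polynomial of a Legendrian graph. This answers a question of An, Bae and K\'alm\'an. A HOMFLY-PT version contains the $2$-graded ruling polynomial, and neither statement can hold without rigid vertices. For graphs of arbitrary valency, odd valency included, we prove that the DGA has a representation of a given dimension if and only if a cable of the graph has a reduced ruling. Over every finite field, the normalized number of ungraded representations is a coefficient of a topological invariant.
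\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Normal rulings are decompositions of the front of a Legendrian link, due to Chekanov and Pushkar \cite{CP} and to Fuchs \cite{Fu}. Two theorems connect them with other invariants. A ruling exists exactly when the Chekanov--Eliashberg DG-algebra (DGA) has an augmentation \cite{Fu,FI,Sa}. Moreover, as Rutherford proved, the ungraded and $2$-graded ruling polynomials are extremal coefficients of the Kauffman and HOMFLY-PT polynomials \cite{Ru}.

For knots, both theorems have been refined. Henry and Rutherford \cite{HR} showed that ruling polynomials count augmentations over finite fields. Ng and Rutherford \cite{NR} detected representations of higher dimension by rulings of satellites. Leverson and Rutherford \cite{LR} counted the $2$-graded representations by the colored HOMFLY-PT polynomial, and Murray and Rutherford \cite{MR} counted the ungraded ones, in characteristic two, by the colored Kauffman polynomial.

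Less is known for Legendrian graphs, whose DGA was constructed by An and Bae \cite{AB}. An, Bae and K\'alm\'an \cite{ABK} defined rulings for graphs of even valency and proved that they exist exactly when augmentations do. An, Bae and Su \cite{ABS} then counted the graded augmentations. For \emph{four-valent} graphs, \cite{ABK} also finds the ungraded ruling polynomial inside the Kauffman--Vogel polynomial \cite{KV}. It asks whether some topological invariant does the same for all graphs, and reports a partial answer up to valency six \cite[Section~4.2]{ABK}. A graph with a vertex of odd valency has neither rulings nor augmentations, so these results say nothing about it.

We first answer that question. Below, $R^\rho_\sL$ is the $\rho$-graded ruling polynomial and $\tb(\sL)$ is the total Thurston--Bennequin number.

\begin{bigtheorem}[Theorem~\ref{thm:A}]\label{big:A}
Let $\rho\in\{1,2\}$. There is an isotopy invariant $F^\rho\in\Z[a^{\pm1},z^{\pm1},t]$ of rigid-vertex graphs of arbitrary even valency, with a balanced orientation if $\rho=2$, which has the following property. For every such Legendrian graph $\sL$ we have $\deg_aF^\rho_\sL\le-\tb(\sL)-1$, and $R^\rho_\sL$ is the coefficient of $a^{-\tb(\sL)-1}$ in $z^{-1}F^\rho_\sL|_{t=1}$.
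\end{bigtheorem}

On four-valent graphs, $F^1$ is a reparametrization of the Kauffman--Vogel polynomial. Like that polynomial it needs rigid vertices, and Proposition~\ref{prop:pliable} shows that this cannot be avoided.

The difficulty is to find a skein element to put in a vertex which has all the symmetries of the vertex. We show that the $\Z[z]$-span of the layered tangles of Morton and Wassermann \cite{MW} has an orthonormal basis for a natural pairing at $a=\infty$. Such a basis is unique up to signs, so every symmetry permutes it. This argument is borrowed from the theory of canonical bases \cite{Lu}. A different canonical basis of the Birman--Murakami--Wenzl algebra is due to Fishel and Grojnowski \cite{FG}, and $\Z$-graded Legendrian skein modules are described by Haiden \cite{Ha}.

Next we remove the restrictions to even valency and to dimension one. Let $\bn$ assign a positive integer to each edge. We use fronts in plat position, which every Legendrian graph has.

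\begin{bigtheorem}[Theorem~\ref{thm:B}]\label{big:B}
Let $\sL$ be a Legendrian graph of arbitrary valency in plat position, with a vertex on each component.
\begin{enumerate}
\item For every $\rho\ge0$ and every field, the DGA $\cA(\sL)$ has a $\rho$-graded representation of dimension $\bn$ if and only if the cable $\sL^\bn$ has a reduced $\rho$-graded ruling.
\item There is an invariant $\langle\,\cdot\,\rangle_\bn\in\Z[a^{\pm1},z^{\pm1},t]$ of ribbon graphs which has no positive powers of $a$ on Legendrian graphs. For every prime power $q$, its value on $\sL$ at $a=\infty$, $z=q^{1/2}-q^{-1/2}$, $t=q^{-1/2}$ is the normalized number of ungraded representations of dimension $\bn$ over $\F_q$.
\end{enumerate}
\end{bigtheorem}

For $\bn\equiv1$, part (1) is the existence theorem of \cite{ABK} with field coefficients. The count in (2) disregards infinitely many vertex generators, which contribute constant factors (Remark~\ref{rem:long}). We prove it only in the ungraded case.

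Finally, Theorem~\ref{thm:C} shows that the existence of an ungraded representation of dimension $\bn$ depends only on the rigid-vertex type and on one integer, the weighted twisting of the ribbon. If a representation exists, this integer is maximal. For trivalent graphs the rigid-vertex type is just the isotopy class \cite{Ya}.

Section~\ref{sec:rulings} recalls rulings and defines cables. Section~\ref{sec:skein} constructs the skein polynomials and states their invariance. Section~\ref{sec:applications} proves the theorems above, and Section~\ref{sec:invariance} proves invariance.

\section{Legendrian graphs in plat position}\label{sec:rulings}

We use the conventions of \cite{ABK}. Graphs are non-empty and have no isolated vertices. Strands of a front are numbered from the top, and at a crossing the descending strand is the overstrand. A Maslov potential $\mu$ is larger by one on the upper branch of a cusp. A potential modulo $2$ is the same as an orientation of the edges.

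\subsection{Rulings of braids}
Let $\cP_N$ be the set of perfect matchings of $\{1,\dots,N\}$. We call their pairs \emph{chords}. Two chords are disjoint, nested or interlaced. Put
\[
\cro(\phi)\coloneqq\#\{\text{interlaced pairs}\},\qquad
\ell(\phi)\coloneqq\cro(\phi)+2\,\#\{\text{nested pairs}\}.
\]
The number $\cro(\phi)$ is invariant under the dihedral group. Two matchings in $\cP_{2k}$ will occur often:
\[
\omega\coloneqq\{\{2j-1,2j\}\mid 1\le j\le k\},\qquad \chi=\chi_k\coloneqq\{\{j,k+j\}\mid 1\le j\le k\}.
\]

Let $\tau_i$ be the transposition of $i$ and $i+1$, and suppose $\{i,i+1\}\notin\phi$. We say that $\phi$ is \emph{interlaced at $i$} if its chords through $i$ and $i+1$ are interlaced. Exactly one of $\phi$ and $\tau_i\phi$ is interlaced at $i$, and all other pairs of chords keep their relative position. So $\tau_i$ changes each of $\cro$ and $\ell$ by $\pm1$.

\begin{definition}
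A \emph{ruling} of the positive braid $\beta=\sigma_{i_1}\cdots\sigma_{i_c}$ on $N$ strands is a sequence $\eta_0,\dots,\eta_c\in\cP_N$ such that for each $j$, with $i=i_j$, we have $\{i,i+1\}\notin\eta_{j-1}$ and either
\begin{enumerate}
\item $\eta_j=\tau_i\eta_{j-1}$, or
\item $\eta_j=\eta_{j-1}$, and this matching is not interlaced at $i$ (a \emph{switch}).
\end{enumerate}
A matching of strands is \emph{$\rho$-graded} if $\mu_p\equiv\mu_{p'}+1\pmod\rho$ for each chord $\{p<p'\}$, and a ruling is $\rho$-graded if all $\eta_j$ are. Let $r^\rho_\beta(\eta,\eta')$ be the sum of $z^{\#\text{switches}}$ over the $\rho$-graded rulings from $\eta$ to $\eta'$.
\end{definition}

The matrices $r^\rho_\beta$ multiply under concatenation, and reversing $\beta$ transposes them.

\subsection{Rulings of graphs}
A front is in \emph{plat position} if it consists, from left to right, of
\begin{itemize}
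\item a column of left cusps and of vertices whose half-edges all point to the right;
\item a positive braid $\beta$ on $N$ strands;
\item a column of $N/2$ right cusps.
\end{itemize}
The Reidemeister moves (V), (IV) and (II) of \cite{ABK} put any Legendrian graph in plat position.

A \emph{decoration} $\Phi=(\phi_v)$ of a graph is a perfect matching of the half-edges at each vertex. We put $\cro(\Phi)\coloneqq\sum_v\cro(\phi_v)$. For a plat front $\sL$, the decoration and the left cusps determine a matching $\eta_\Phi\in\cP_N$. A \emph{ruling of $\sL$} is a ruling of $\beta$ from some $\eta_\Phi$ to $\omega$, and we set
\[
R^\rho_{\sL,\Phi}\coloneqq z^{-N/2}\,r^\rho_\beta(\eta_\Phi,\omega),\qquad R^\rho_\sL\coloneqq\sum_\Phi R^\rho_{\sL,\Phi}.
\]
This $R^\rho_\sL$ is the ruling polynomial of \cite{ABK}, because no crossing in their resolution of a one-sided vertex may be switched. They define it for all fronts and prove that it is invariant under Legendrian isotopy \cite[Section~3.1]{ABK}.

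\subsection{Tangles from matchings}
Let $\phi\in\cP_{2k}$ have chords $\{o_j<c_j\}$ with $o_1<\dots<o_k$. Let $\beta_\phi$ be a positive permutation braid taking $2j-1$ to $o_j$ and $2j$ to $c_j$. It has $\ell(\phi)$ crossings. Let $T_\phi$ be the front consisting of a column of $k$ left cusps followed by $\beta_\phi$, and put
\[
r_{\phi\psi}\coloneqq r^\rho_{\beta_\phi}(\omega,\psi)\in\Z[z].
\]
Here $\rho\in\{1,2\}$. If $\rho=2$, we fix orientations at the $2k$ endpoints and use only matchings which pair incoming with outgoing points.

\begin{lemma}\label{lem:triangular}
The only ruling of $\beta_\phi$ from $\omega$ to a matching $\psi$ with $\ell(\psi)\ge\ell(\phi)$ is the one without switches, and it ends at $\phi$. Hence the matrix $r=(r_{\phi\psi})$ is unitriangular, and $r\equiv1$ modulo $z$.
\end{lemma}

\begin{proof}
The two strands of a cusp do not cross, so the ruling without switches exists. We have $\ell(\omega)=0$. A switch does not change $\ell$, and any other crossing changes it by $\pm1$. Thus $\ell(\psi)\le\ell(\phi)-\#\text{switches}$.
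\end{proof}

\subsection{Cables}
Let $\sL$ be a plat front with a vertex on each component, and let $\bn=(n_e)$ assign a positive integer to each edge. Replace each strand of $\beta$ lying on $e$ by a \emph{bundle} of $n_e$ parallel strands with the same potential. Call the resulting braid $\beta^\bn$. Attach the bundles to the original vertices. Replace each left cusp on $e$ by $T_{\chi_{n_e}}$, and each right cusp by the left-right reflection of this front. The result is a plat front $\sL^\bn$, the \emph{cable} of $\sL$.

\begin{definition}
A decoration of a cable is \emph{reduced} if no chord joins two copies of the same half-edge. A ruling is reduced if its decoration is.
\end{definition}

This is the analogue for graphs of the reduced rulings of \cite{NR}.

\section{Skein polynomials for spatial graphs}\label{sec:skein}

\subsection{Skein modules}
Let $\rho\in\{1,2\}$. We consider tangle diagrams up to regular isotopy, with coefficients in $\Z[a^{\pm1},z^{\pm1}]$. They are unoriented if $\rho=1$ and oriented if $\rho=2$. Let $\sigma$ be the crossing of a front, and let $\mathbf 1$ and $\mathbf e$ be its horizontal and vertical smoothings. The skein relations are
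\[
\sigma-\sigma^{-1}=z(\mathbf 1-\mathbf e)\quad(\rho=1),\qquad
\sigma-\sigma^{-1}=z\mathbf 1\quad(\rho=2,\text{ strands oriented rightwards}).
\]
In addition, a positive kink is worth $a$, and a circle is worth $\delta_1=1+(a-a^{-1})/z$ or $\delta_2=(a-a^{-1})/z$. A link diagram $K$ then evaluates to its framed Kauffman or HOMFLY-PT polynomial $\langle K\rangle^\rho$, where $\langle\emptyset\rangle^\rho=1$. This is divisible by $\delta_\rho$ if $K\neq\emptyset$.

For a front $\sL$, let $\res(\sL)$ be Ng's resolution \cite{Ng}, extended to graphs as in \cite{ABK}. On a plat front it smooths the left cusps and turns each right cusp into a negative kink. In our normalization Rutherford's theorem reads as follows.

\begin{theorem}[{\cite[Sections~3 and 4]{Ru}}]\label{thm:Ru}
For a Legendrian link $\Lambda$, the polynomial $\langle\res(\Lambda)\rangle^\rho$ lies in $\Z[a^{-1},z^{\pm1}]$, and its value at $a=\infty$ is $R^\rho_\Lambda$.
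\end{theorem}

Consider tangles in a disk with $2k$ endpoints, numbered clockwise. The dihedral group acts on their skein module by rotating the disk and by turning it over in space. For $\rho=2$ it also permutes the boundary orientations.

A tangle is \emph{layered} if it consists of $k$ arcs without self-crossings, ordered so that each arc passes over all later ones. Each arc can be straightened within its own layer. So a layered tangle is determined up to framed isotopy by its matching and the order. With its cusps smoothed, $T_\phi$ is layered: at each crossing the descending strand comes from the higher cusp.

\subsection{Resolution of a vertex}

\begin{definition}\label{def:M}
For $\phi\in\cP_{2k}$, define the skein element
\[
M_\phi\coloneqq\sum_\psi(r^{-1})_{\phi\psi}\,T_\psi.
\]
By Lemma~\ref{lem:triangular}, the coefficients lie in $\Z[z]$.
\end{definition}

\begin{example}\label{ex:M}
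Let $\rho=1$. For $k=2$ we have $M_{12|34}=T_{12|34}$, $M_{14|23}=T_{14|23}$ and $M_{13|24}=T_{13|24}-zT_{12|34}$. These three $T$'s are $\mathbf 1$, $\mathbf e$ and $\sigma$, so
\begin{equation}\label{eq:KV}
\sum_\phi t^{\cro(\phi)}M_\phi=t\,(\sigma-A\mathbf 1-B\mathbf e),\qquad A=z-t^{-1},\quad B=-t^{-1}.
\end{equation}
Up to the factor $t$ this is the Kauffman--Vogel vertex. At $t=1$ it is the specialization used in \cite{ABK}. For $k=3$ one finds
\begin{align*}
M_{14|25|36}={}&T_{14|25|36}-z\,(T_{13|25|46}+T_{14|23|56}+T_{12|36|45})\\
&+z^2(T_{13|24|56}+T_{12|35|46})-z^3T_{12|34|56}.
\end{align*}
\end{example}

A \emph{rigid-vertex graph} is a graph in $\R^3$ with a small disk around each vertex containing the incident half-edges. Isotopies carry these disks along. A \emph{ribbon} is obtained by adding a band along each edge. Two ribbons of the same graph differ by an integer number of half twists on each band. A diagram has a blackboard ribbon. A Legendrian graph $\sL$ has a ribbon tangent to the contact planes, which is isotopic to the blackboard ribbon of $\res(\sL)$.

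Let $D$ be a diagram of a graph with even valencies. If $\rho=2$, we assume that it has a \emph{balanced} orientation, with equally many incoming and outgoing half-edges at each vertex, and we use only compatible decorations. Number the half-edges at each vertex clockwise. Let $\langle D,\Phi\rangle^\rho$ be the result of replacing each vertex $v$ by $M_{\phi_v}$ and evaluating.

For $\rho=2$, let $\bw(D)$ be the sum of the signs of all crossings. For $\rho=1$, decompose $D$ into closed curves by going straight through each vertex, and let $\bw(D)$ be the sum of the signs of the crossings of $D$ at which a curve meets itself. Put $\tb(\sL)\coloneqq\bw(\res(\sL))$. For $\rho=1$ and four-valent graphs, this is the number used in \cite{ABK}.

We postpone the proof of the next theorem to Section~\ref{sec:invariance}.

\begin{theorem}[Invariance theorem]\label{thm:invariance}
\
\begin{enumerate}
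\item For each dihedral symmetry $g$ we have $gM_\phi=M_{g\phi}$. In particular, $\langle D,\Phi\rangle^\rho$ does not depend on where the numberings start.
\item Suppose that an isotopy of decorated rigid-vertex graphs carries the ribbon of $D'$ to the ribbon of $D$ with $h_e\in\Z$ positive half twists added along each edge $e$. With $h=\sum h_e$,
\[
\langle D',\Phi\rangle^\rho=a^{h/2}\langle D,\Phi\rangle^\rho,\qquad \bw(D')=\bw(D)+h/2.
\]
\end{enumerate}
\end{theorem}

\begin{definition}
For a rigid-vertex graph $\Gamma$ with diagram $D$, put
\[
F^\rho_\Gamma\coloneqq a^{-\bw(D)}\,\delta_\rho^{-1}\sum_\Phi t^{\cro(\Phi)}\langle D,\Phi\rangle^\rho\in\Z[a^{\pm1},z^{\pm1},t].
\]
\end{definition}

By Theorem~\ref{thm:invariance}, this is an isotopy invariant of $\Gamma$.

\subsection{Graphs of arbitrary valency}
Now let $D$ have arbitrary valencies and a vertex on each component. Let $\Delta=\Delta_n$ be the positive half twist braid on $n$ strands. Form $D^\bn$ by replacing each edge $e$ with $n_e$ blackboard parallels, attached to the same vertices, and inserting one $\Delta_{n_e}$ in this bundle. Define
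\[
\langle D\rangle_\bn\coloneqq\sum_{\Phi\text{ reduced}}t^{\cro(\Phi)}\langle D^\bn,\Phi\rangle^1.
\]
The sum is empty if $D^\bn$ has a vertex of odd valency. By Theorem~\ref{thm:invariance}, $\langle D\rangle_\bn$ depends only on the isotopy class of the ribbon of $D$. The half twists are inserted for the sake of the next lemma.

\begin{lemma}\label{lem:cable}
For a plat front $\sL$, the ribbons of $\res(\sL^\bn)$ and $\res(\sL)^\bn$ are isotopic.
\end{lemma}

\begin{proof}
Appending $\Delta$ to the upper bundle of $T_\chi$ gives a layered tangle whose chords are all nested. So $T_\chi$ is the blackboard cable of a smooth turn with $\Delta^{-1}$ inserted, and the same holds for the reflected front. In the reflected front, the resolution adds a negative kink to each strand. The blackboard cable of a negative kink consists of these kinks and $\Delta^{-2}$. Thus, relative to the blackboard cable of $\res(\sL)$, each left cusp contributes $\Delta^{-1}$ and each right cusp contributes $\Delta$. Every edge has one more right cusp than left cusps.
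\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Graphs of even valency and the Kauffman polynomial}

\begin{proposition}\label{prop:decorated}
Let $\rho\in\{1,2\}$ and let $\sL$ be a plat front with a $\rho$-graded decoration $\Phi$. Then $\langle\res(\sL),\Phi\rangle^\rho$ lies in $\Z[a^{-1},z^{\pm1}]$, and its value at $a=\infty$ is $R^\rho_{\sL,\Phi}$.
\end{proposition}

\begin{proof}
For a decoration $\Psi$, let $\sL[\Psi]$ be the Legendrian link obtained by replacing each vertex $v$ with $T_{\psi_v}$. It is in plat position, and its braid is the disjoint union of the $\beta_{\psi_v}$ followed by $\beta$. Therefore
\[
R^\rho_{\sL[\Psi]}=\sum_\Phi\Big(\prod_vr_{\psi_v\phi_v}\Big)R^\rho_{\sL,\Phi}.
\]
On the other hand, Definition~\ref{def:M} gives
\[
\langle\res(\sL),\Phi\rangle^\rho=\sum_\Psi\Big(\prod_v(r^{-1})_{\phi_v\psi_v}\Big)\langle\res(\sL[\Psi])\rangle^\rho.
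\]
The coefficients do not involve $a$. Apply Theorem~\ref{thm:Ru} to each term.
\end{proof}

\begin{theorem}\label{thm:A}
Let $\rho\in\{1,2\}$ and let $\sL$ be a Legendrian graph whose valencies are even, with a balanced orientation if $\rho=2$. Then $\deg_aF^\rho_\sL\le-\tb(\sL)-1$, and $R^\rho_\sL$ is the coefficient of $a^{-\tb(\sL)-1}$ in $z^{-1}F^\rho_\sL|_{t=1}$.
\end{theorem}

\begin{proof}
A Legendrian isotopy is an isotopy of ribbons. So it preserves $F^\rho_\sL$ and $\tb(\sL)$ by Theorem~\ref{thm:invariance}, and it preserves $R^\rho_\sL$ by \cite{ABK}. We may thus assume that $\sL$ is in plat position. Sum Proposition~\ref{prop:decorated} over $\Phi$ and divide by $z\delta_\rho$, whose leading term in $a$ is $a$.
\end{proof}

By \eqref{eq:KV}, the four-valent case with $\rho=1$ is the theorem of \cite{ABK}. The question asked there can also be read as a question about ordinary isotopy, which may twist the edges at a vertex. Then the answer is negative.

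\begin{proposition}\label{prop:pliable}
For $\rho\in\{1,2\}$, no invariant of spatial graphs under ordinary isotopy with values in $\Z[a^{\pm1},z^{\pm1}]$ has $R^\rho_\sL$ as the coefficient of a power of $a$ for every Legendrian graph $\sL$, even up to a power of $z$.
\end{proposition}

\begin{proof}
Let $\sL_j$ consist of a vertex with four half-edges pointing right, the braid $\sigma_1^j$, and a vertex with four half-edges pointing left. Orient the upper two strands to the right and the lower two to the left. Twisting two edges at a vertex shows that all $\sL_j$ are isotopic. By the definition in \cite{ABK}, $R^\rho_{\sL_j}=z^{-2}\sum_{\phi,\psi}r^\rho_{\sigma_1^j}(\phi,\psi)$. Starting from $14|23$ we may switch at no crossing or at all of them, so this polynomial contains both $z^{-2}$ and $z^{j-2}$. A single Laurent polynomial has only finitely many non-zero coefficients.
\end{proof}

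\subsection{Existence of rulings and representations}
From now on, $\sL$ is a plat front of arbitrary valency with a vertex on each component. A bivalent vertex may be added to any circle. All edges are now intervals, so we can fix an integer-valued Maslov potential.

\subsubsection{Representations as sequences of matrices}
The DGA $\cA(\sL)$ of \cite{AB}, with the signs of \cite[Section~4.1]{ABK}, is generated by the crossings of $\res(\sL)$ and by elements $v_{i,j}$ for each vertex $v$. Here $i\in\Z/m$, where $m$ is the valency of $v$, and $j\ge1$. The differential of a crossing counts immersed polygons, while
\begin{equation}\label{eq:vertex}
\partial v_{i,j}=\delta_{j,m}+\sum_{j_1+j_2=j}(-1)^{|v_{i,j_1}|-1}v_{i,j_1}v_{i+j_1,j_2}.
\end{equation}
For $1\le i,i'\le m$, the degree of $v_{i,\,i'-i+lm}$ is $\mu_i-\mu_{i'}+2l-1$. We call the crossings of $\beta$, and the vertex generators with $l=0$, the \emph{short} generators.

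Each generator runs from one edge to another: from the overstrand to the understrand, or from half-edge $i$ to half-edge $i+j$. All words in the differential are composable.

\begin{definition}
A \emph{$\rho$-graded representation of dimension $\bn$} over a field $\F$ assigns an $n_e\times n_{e'}$ matrix $\epsilon(x)$ to each generator $x$ from $e$ to $e'$, so that $\epsilon(\partial x)=0$, and $\epsilon(x)=0$ unless $|x|\equiv0\pmod\rho$. Let $\Rep_\bn(\sL;\F)$ be the set of restrictions of ungraded ($\rho=1$) representations to the short generators.
\end{definition}

For $\bn\equiv n$, a representation is an algebra map to $\operatorname{Mat}_n(\F)$ which kills the image of $\partial$. For $\bn\equiv1$ it is an augmentation.

Consider block matrices whose blocks are indexed by the strands of $\beta$, a strand on $e$ having size $n_e$. For a crossing between strands $i$ and $i+1$, let $P_i(b)$ be the identity outside these two strands and $\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$ on them, as in K\'alm\'an's path matrices \cite{Ka}. On these two strands,
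\begin{equation}\label{eq:conj}
P_i(b)^{-1}\begin{pmatrix}A&X\\0&A'\end{pmatrix}P_i(b)=\begin{pmatrix}A'&0\\X+Ab-bA'&A\end{pmatrix}.
\end{equation}

A \emph{block sequence} consists of matrices $b_1,\dots,b_c$ and strictly block upper triangular matrices $d^0,\dots,d^c$ such that
\begin{itemize}
\item $d^j=P_{i_j}(b_j)^{-1}d^{j-1}P_{i_j}(b_j)$ for all $j$;
\item $d^0$ is a direct sum over the vertices and left cusps;
\item each vertex summand is \emph{acyclic}, meaning that its kernel equals its image.
\end{itemize}
It is \emph{$\rho$-graded} if $d^0_{pp'}=0$ unless $\mu_p\equiv\mu_{p'}+1$, and $b_j=0$ unless the $j$-th crossing has degree $\equiv 0$. The \emph{cusp matrix} of a left or right cusp is the block of $d^0$ or $d^c$, respectively, between its two strands.

\begin{lemma}\label{lem:block}
Choose an invertible matrix of size $n_e$ for each cusp on each edge $e$. The restrictions of $\rho$-graded representations to the short generators are in bijection with the $\rho$-graded block sequences that have these cusp matrices.
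\end{lemma}

\begin{proof}
\emph{Crossings.} We follow the description of polygons for plat fronts of links \cite{Ng,Si}. No polygon meets the unbounded region of $\res(\sL)$. This region contains the sector to the left of each vertex, and the top and bottom quadrants at each kink. So, apart from the monogon inside each kink, the $x$-coordinate on a polygon has its only local maximum at the positive corner. The polygon is then the region between two paths running leftwards from that corner to a common left cusp or vertex.

On a vertical line through $\beta$, let $u_{pp'}$, for $p<p'$, be the signed sum of the words of such regions lying to the left of the line and ending on strands $p$ and $p'$. At the left end of $\beta$, it is a short vertex generator, or $1$ at a cusp, or $0$. At a crossing $b$ between strands $i$ and $i+1$ we have $\partial b=u_{i,i+1}$. The values $u'$ to the right of $b$ are, for $p<i$ and $p'>i+1$,
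\begin{gather*}
u'_{p,i}=u_{p,i+1}+u_{p,i}b,\qquad u'_{p,i+1}=u_{p,i},\qquad u'_{i,i+1}=0,\\
u'_{i,p'}=u_{i+1,p'},\qquad u'_{i+1,p'}=u_{i,p'}-(-1)^{|b|}b\,u_{i+1,p'},
\end{gather*}
and the other entries do not change. The generator of a kink has differential $1+u_{i,i+1}$ and occurs in no differential.

Put $d_{pp'}\coloneqq(-1)^{\mu_p}\epsilon(u_{pp'})$. By \eqref{eq:conj}, the equation $\epsilon(\partial b)=0$ says that conjugation by $P_i(\epsilon(b))$ keeps $d$ strictly block upper triangular. When it holds, the formulas above are this conjugation. The kinks require the right cusp matrices to be certain signs $\pm1$, and the left cusp matrices are signs too.

\emph{Vertices.} Let $d_l$ be the block matrix with entries $(-1)^{\mu_i}\epsilon(v_{i,\,i'-i+lm})$. Thus $d_0$ is the summand of $d^0$ at $v$. With a formal variable $\hbar$, equation \eqref{eq:vertex} becomes
\begin{equation}\label{eq:mf}
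(d_0+\hbar d_1+\hbar^2d_2+\cdots)^2=-\hbar.
\end{equation}
This implies $d_0^2=0$ and $d_0d_1+d_1d_0=-1$, so $d_0$ is acyclic. Conversely, an acyclic $d_0$ has a contracting homotopy $H$ of the opposite degree with $H^2=0$, and $d_0-\hbar H$ solves \eqref{eq:mf}. This proves the lemma for one choice of cusp matrices.

\emph{Other choices.} Choose an invertible matrix $\gamma_\alpha$ for each strand $\alpha$ of $\beta$. Replace every block $y$ from $\alpha$ to $\alpha'$, in all $d^j$ and $b_j$, by $\gamma_\alpha^{-1}y\gamma_{\alpha'}$. This permutes the $\rho$-graded block sequences. Each edge is a path of strands joined by cusps, and not a cycle. So we can choose the $\gamma_\alpha$ successively along each edge to take any invertible cusp matrices to any others.
\end{proof}

\begin{remark}\label{rem:long}
In the ungraded case, passing to short generators loses only constant factors. The kinks are unconstrained. If $d_0$ has size $2k$ and \eqref{eq:mf} holds modulo $\hbar^l$, the next equation is $d_0d_l+d_ld_0=E$, where $E$ commutes with $d_0$. Writing $d_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in a suitable basis shows that its solutions always form an affine space of dimension $2k^2$.
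\end{remark}

\subsubsection{Normal forms}
Let $d$ be a strictly upper triangular matrix over $\F$ with $d^2=0$. By Barannikov's theorem \cite{Ba}, an upper triangular change of basis takes $d$ to $d_\eta=\sum_{\{p<p'\}\in\eta}E_{pp'}$ for a unique partial matching $\eta$. Here the $E_{pp'}$ are the matrix units. We call $\eta$ the \emph{type} of $d$. It is perfect exactly when $d$ is acyclic, and it is $\rho$-graded if $d$ is. The type of the submatrix on an interval consists of the chords contained in that interval.

The type depends only on the linear map and the standard flag, so it is defined for every $d$-stable complete flag. The next lemma and corollary are versions of the counting argument of \cite{HR}. In both, all blocks have size one.

\begin{lemma}\label{lem:panel}
Let $d$ be acyclic of type $\eta$, and put $d(b)=P_i(b)^{-1}dP_i(b)$ for $b\in\F$. If $\{i,i+1\}\in\eta$, no $d(b)$ is upper triangular. Otherwise all of them are, and the following hold.
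\begin{enumerate}
\item If $\eta$ is interlaced at $i$, every $d(b)$ has type $\tau_i\eta$.
\item If not, exactly one $d(b)$ has type $\tau_i\eta$, and all the others have type $\eta$.
\item If $d$ is $\rho$-graded and $\mu_i\not\equiv\mu_{i+1}$, then $d(0)$ has type $\tau_i\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:conj}, since $d_{i,i+1}\ne0$ exactly when $\{i,i+1\}\in\eta$. Let $\mathcal F$ be the standard flag. Together with $\mathcal F$, the flags $P_i(b)\mathcal F$ form the projective line of flags which agree with $\mathcal F$ outside the $i$-th step. To prove (1) and (2) we may therefore take $d=d_\eta$. Then $P_i(0)\mathcal F$ has type $\tau_i\eta$.

(1) Let $p$ and $p'$ be the partners of $i$ and $i+1$. Either $p<p'$ and both lie on the same side of $i$, or $p'<i<p$. In these two cases, respectively, the matrix $1+b(E_{i,i+1}+E_{pp'})$ or $1+bE_{i,i+1}$ commutes with $d_\eta$ and takes $P_i(0)\mathcal F$ to $P_i(b)\mathcal F$.

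(2) Apply (1) to the flag $P_i(0)\mathcal F$, whose type is interlaced at $i$.

(3) The matrix $d(0)$ is $\rho$-graded for the transposed potential, and $\eta$ is not.
\end{proof}

A \emph{differential sequence} along a positive braid consists of an acyclic strictly upper triangular $d^0$ and scalars $b_j$ such that every $d^j=P_{i_j}(b_j)^{-1}d^{j-1}P_{i_j}(b_j)$ is upper triangular. Gradedness is defined as before. Over $\F_q$ we write
\[
s\coloneqq q^{1/2},\qquad z\coloneqq s-s^{-1},
\]
and we let $O_\eta$ be the set of matrices of type $\eta$.

\begin{corollary}\label{cor:count}
The types of a $\rho$-graded differential sequence form a $\rho$-graded ruling. Every $\rho$-graded ruling arises in this way, from any $\rho$-graded $d^0$ of the right type. Over $\F_q$, the following also hold.
\begin{enumerate}
\item Along a braid $\gamma$ with $C$ crossings, the number of ungraded sequences from a given $d^0\in O_\eta$ to the type $\eta'$ is $s^{C+\cro(\eta)-\cro(\eta')}\,r^1_\gamma(\eta,\eta')$.
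\item For $\eta\in\cP_{2k}$ we have $\#O_\eta=z^ks^{2k^2-k-2\cro(\eta)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two sentences follow from Lemma~\ref{lem:panel}.

(1) A crossing which changes $\cro$ by $+1$, $0$ or $-1$ allows $1$, $q-1=sz$ or $q=s^2$ values of $b$, respectively. Multiply over the crossings.

(2) Suppose that $\eta$ is not interlaced at $i$ and $\{i,i+1\}\notin\eta$. Count pairs consisting of an acyclic map and a stable flag. By Lemma~\ref{lem:panel}, the pairs of type $\eta$ map $q$-to-one onto those of type $\tau_i\eta$. Hence $\#O_\eta=q\,\#O_{\tau_i\eta}$, and so $q^{\cro(\eta)}\#O_\eta$ is independent of $\eta$. The set $O_\chi$ consists of the matrices $\left(\begin{smallmatrix}0&g\\0&0\end{smallmatrix}\right)$ with $g$ invertible and upper triangular. Thus $\#O_\chi=z^ks^{k^2}$, while $\cro(\chi)=\binom k2$.
\end{proof}

\subsubsection{Rulings of the cable}

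\begin{lemma}\label{lem:bundle}
In a differential sequence along $\beta^\bn$, the diagonal block of each bundle is unchanged by each cabled crossing. The sequences in which these blocks vanish correspond bijectively to the sequences of strictly block upper triangular acyclic matrices along $\beta$, with consecutive terms conjugate by $P_{i_j}(b_j)$. The correspondence respects gradings.
\end{lemma}

\begin{proof}
Consider one cabled crossing, between bundles of sizes $n$ and $n'$. Each of its $nn'$ scalar matrices is $1+b_jE_{i_j,i_j+1}$ times a transposition. Moving the transpositions to the right shows that their product is the block matrix $P_i(b)$, where the entries of $b$ are the scalars $b_j$.

The braid word is reduced. So the intermediate flags form the unique minimal gallery of that type between the first flag and the last. If the automorphism $1+d$ fixes both ends, it therefore fixes the whole gallery. Thus all the intermediate matrices are upper triangular exactly when the last one is. Now apply \eqref{eq:conj}.
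\end{proof}

For a decoration $\Phi$ of $\sL^\bn$, let $\eta^-_\Phi$ be the matching at the left end of $\beta^\bn$ formed by $\Phi$ and by a copy of $\chi$ for each left cusp of $\sL$. Let $\eta^+$ be the matching at the right end formed by a copy of $\chi$ for each right cusp. We write $\sum_\succ$ and $\prod_\succ$ for sums and products over the right cusps of $\sL$, with $n$ the size of the bundle there.

\begin{lemma}\label{lem:reduced}
If $\Phi$ is reduced, then $R^\rho_{\sL^\bn,\Phi}=z^{-\sum_\succ n}\,r^\rho_{\beta^\bn}(\eta^-_\Phi,\eta^+)$.
\end{lemma}

\begin{proof}
Take a ruling with decoration $\Phi$, and realize its part along $\beta^\bn$ by a differential sequence. By Lemma~\ref{lem:bundle}, a bundle contains a chord at one end of $\beta^\bn$ exactly when it does at the other. At the copy of a cusp, the $2n$ strands are matched among themselves. So one of the two bundles contains a chord exactly when the other does. Following each edge from a vertex, we see that no bundle contains a chord.

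Hence, in the matching $\psi$ at the copy of a cusp, any two chords are interlaced or nested. This gives $\ell(\psi)\ge\binom n2=\ell(\chi)$. By Lemma~\ref{lem:triangular}, $\psi=\chi$ and the copy has no switches.
\end{proof}

Let $C$ be the number of crossings of $\beta^\bn$, and let $2k_v$ be the valency of $v$ in $\sL^\bn$. Put $|\bn|\coloneqq\sum_en_e=\sum_vk_v$ and
\[
\nu\coloneqq C-\sum_\succ n^2+2\sum_vk_v^2-\sum_e\binom{n_e+1}2.
\]
Finally, define the Laurent series
\[
R_{\sL,\bn}(s)\coloneqq\sum_{\Phi\text{ reduced}}s^{-\cro(\Phi)}R^1_{\sL^\bn,\Phi}\big|_{z=s-s^{-1}},
\]
which is a rational function of $s$.

\begin{theorem}\label{thm:B}
Let $\sL$ be a plat front of arbitrary valency with a vertex on each component.
\begin{enumerate}
\item For any $\rho\ge0$ and any field, $\cA(\sL)$ has a $\rho$-graded representation of dimension $\bn$ if and only if $\sL^\bn$ has a reduced $\rho$-graded ruling.
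\item The polynomial $\langle\res(\sL)\rangle_\bn$ has no positive powers of $a$. For every prime power $q=s^2$, with $z=s-s^{-1}$,
\[
z^{-|\bn|}s^{-\nu}\,\#\Rep_\bn(\sL;\F_q)=R_{\sL,\bn}(s)=\langle\res(\sL)\rangle_\bn\big|_{a=\infty,\ t=s^{-1}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be the set of $\rho$-graded block sequences whose cusp matrices are all invertible and upper triangular. By Lemma~\ref{lem:bundle} and the description of $O_\chi$, this is the set of $\rho$-graded differential sequences along $\beta^\bn$ with the following two properties.
\begin{itemize}
\item The matrix $d^0$ is a direct sum, with a summand in $O_\chi$ for each left cusp and a summand in $O_{\phi_v}$ for each vertex, where $\Phi=(\phi_v)$ is reduced.
\item The final type is $\eta^+$.
\end{itemize}

(1) By Lemma~\ref{lem:block}, a representation exists exactly when $U\ne\emptyset$. By Corollary~\ref{cor:count}, this happens exactly when $\beta^\bn$ has a $\rho$-graded ruling from $\eta^-_\Phi$ to $\eta^+$ for some reduced $\Phi$. Apply Lemma~\ref{lem:reduced}.

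(2) The first assertion and the second equality follow from Lemma~\ref{lem:cable} and Proposition~\ref{prop:decorated}. For the first equality, take $\rho=1$. By Lemma~\ref{lem:block}, $\#U$ is $\#\Rep_\bn(\sL;\F_q)$ times a factor $\#O_{\chi_n}=z^ns^{n^2}$ for each cusp. Each edge has one more right cusp than left cusps, so
\[
\cro(\eta^-_\Phi)-\cro(\eta^+)=\cro(\Phi)-\sum_e\binom{n_e}2.
\]
Now count $U$ by Corollary~\ref{cor:count} and cancel the factors of the left cusps. We obtain
\[
\#\Rep_\bn(\sL;\F_q)\prod_\succ z^ns^{n^2}
=\sum_{\Phi\text{ reduced}}\Big(\prod_vz^{k_v}s^{2k_v^2-k_v-2\cro(\phi_v)}\Big)\,s^{C+\cro(\Phi)-\sum_e\binom{n_e}2}\,r^1_{\beta^\bn}(\eta^-_\Phi,\eta^+).
\]
By Lemma~\ref{lem:reduced}, this is the claimed formula.
\end{proof}

In particular, the normalized count is independent of the plat front. Every reduced ruling contributes a positive number when $s>1$. So an ungraded representation of dimension $\bn$ exists exactly when the bound $\deg_a\langle\res(\sL)\rangle_\bn\le0$ is attained.

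\begin{example}
Let $\Theta$ consist of a left and a right trivalent vertex joined by three parallel edges. It has no augmentation. Suppose that $n_1+n_2+n_3=2k$. Then $\res(\Theta)^\bn$ consists of two vertices joined by $\Delta_{2k}$. Turning over one vertex removes this braid at the cost of a factor $a^{-k}$. By Lemma~\ref{lem:orthonormal} below, the value of $\langle\res(\Theta)\rangle_\bn$ at $a=\infty$ is $z^{-k}\sum_{\phi\text{ reduced}}t^{2\cro(\phi)}$. Hence $\Theta$ has an ungraded representation of dimension $(n_1,n_2,n_3)$ exactly when these numbers have even sum and satisfy the triangle inequalities.
\end{example}

\subsection{Twisting the ribbon}
We now show that the ribbon matters only through a weighted total twisting. For knots, the corresponding statement on existence is due to Ng and Rutherford \cite{NR}.

\begin{theorem}\label{thm:C}
Let $\sL$ and $\sL'$ be as in Theorem~\ref{thm:B}. Suppose that an isotopy of rigid-vertex graphs carries the ribbon of $\sL'$ to that of $\sL$ with $h_e$ positive half twists added along each edge $e$. Put $\kappa=\sum_en_eh_e$.
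\begin{enumerate}
\item If $\cA(\sL)$ has an ungraded representation of dimension $\bn$, then $\kappa\le0$.
\item If $\kappa=0$, then $R_{\sL',\bn}(s)=s^{\sum_eh_e\binom{n_e}2}R_{\sL,\bn}(s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following facts about the Birman--Murakami--Wenzl algebra on $n$ strands over $\Q(a,s)$ \cite[Sections~5 and 6]{BB}. It is semisimple, and its blocks are indexed by the Young diagrams $\lambda$ with $n-2j$ cells, $j\ge0$. The full twist $\Delta^2$ acts on the block $\lambda$ by $a^{-2j}s^{2c(\lambda)}$, where $c(\lambda)$ is the sum of the contents. The central idempotent $Y_n$ of the single row with $n$ cells satisfies $\sigma_iY_n=sY_n$.

The eigenvalue $s^{n(n-1)}$ of this row differs from all the other eigenvalues, even at $a=\infty$. Lagrange interpolation therefore gives $Y_n=f(\Delta^2)$, where the coefficients of the polynomial $f$ are regular at $a=\infty$ and $f(s^{n(n-1)})=1$.

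Let $\{\sL\}\in\Q(a,s)$ be defined like $\langle\res(\sL)\rangle_\bn$ at $t=s^{-1}$, but with $Y_{n_e}$ inserted in each bundle. As a polynomial in the full twist, $Y_{n_e}$ can be moved freely along its bundle. A half twist in the band of $e$ inserts $\Delta_{n_e}$ in the bundle and adds a half twist to each of its $n_e$ strands. By Theorem~\ref{thm:invariance},
\begin{equation}\label{eq:twist}
\{\sL'\}=a^{\kappa/2}s^{\sum_eh_e\binom{n_e}2}\{\sL\}.
\end{equation}

It remains to show that $\{\sL\}$ is regular at $a=\infty$ with value $R_{\sL,\bn}(s)$, and likewise for $\sL'$. Both claims then follow from \eqref{eq:twist}.

Insert a crossing $\sigma_i$ within a bundle of $\sL^\bn$, next to a vertex. The result is again a plat front, so Proposition~\ref{prop:decorated} applies to it. The reduced matchings at that vertex fall into pairs $\phi$ and $\phi'=\tau_i\phi$, with $\phi'$ interlaced at $i$. The matrix $r^1_{\sigma_i}$ sends
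\[
\phi+s^{-1}\phi'\longmapsto(\phi'+z\phi)+s^{-1}\phi=s\,(\phi+s^{-1}\phi').
\]
So each inserted crossing multiplies the value at $a=\infty$ by $s$. Inserting $f(\Delta^2)$ thus multiplies it by $f(s^{n(n-1)})=1$.
\end{proof}

\section{Proof of the invariance theorem}\label{sec:invariance}

Fix $\rho\in\{1,2\}$ and $k$, and fix the boundary orientations if $\rho=2$. Let $\cL$ be the $\Z[z]$-span of all layered tangles in the skein module. Dihedral symmetries take layered tangles to layered tangles, so they preserve these spans.

\begin{lemma}\label{lem:layered}
The $T_\phi$ span $\cL$ over $\Z[z]$. Every layered tangle with matching $\phi$ is congruent to $T_\phi$ modulo $z\cL$.
\end{lemma}

\begin{proof}
We use induction on $\cro(\phi)$. Draw a layered tangle with straight chords in general position, so that it has $\cro(\phi)$ crossings. Exchange two consecutive layers. If their chords do not meet, nothing changes. Otherwise one crossing changes, and the skein class changes by a signed sum of its smoothings multiplied by $z$.

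In each smoothing, the two new arcs are embedded and disjoint. Every other arc lies above both or below both. So the smoothing is layered. It has $\cro(\phi)-1$ crossings, so its matching has fewer interlaced pairs than $\phi$. Finitely many exchanges lead to the order of the layers in $T_\phi$.
\end{proof}

View a tangle $y$ as lying in a half-plane with its endpoints on the boundary line. Let $y^*$ be its rotation by $\pi$ in space about that line, with orientations reversed if $\rho=2$. Define a $\Z[z]$-bilinear pairing by
\[
(x,y)\coloneqq\text{the coefficient of $a^k$ in }z^k\langle x\cup y^*\rangle^\rho.
\]
We may regard $x$ and $y^*$ as the two hemispheres of a diagram on $S^2$. Applying a dihedral symmetry $g$ to both $x$ and $y$ rotates this diagram or turns it over, and neither changes the framed link. Hence $(gx,gy)=(x,y)$.

\begin{lemma}\label{lem:orthonormal}
The $M_\phi$ form an orthonormal basis of $\cL$. Moreover, $M_\phi$ is the only element $x\in\cL$ with $(x,x)=1$ and $x\equiv T_\phi$ modulo $z\cL$.
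\end{lemma}

\begin{proof}
The left-right reflection of the front $T_\psi$ represents $T_\psi^*$. So $T_\phi\cup T_\psi^*$ is the smoothing of a plat front $\Lambda$, whose braid is $\beta_\phi$ followed by the reverse of $\beta_\psi$. This front has $k$ right cusps. Therefore
\[
\langle\res(\Lambda)\rangle^\rho=a^{-k}\langle T_\phi\cup T_\psi^*\rangle^\rho,\qquad
R^\rho_\Lambda=z^{-k}\sum_\eta r_{\phi\eta}r_{\psi\eta}.
\]
By Theorem~\ref{thm:Ru}, the Gram matrix of the $T_\phi$ is $rr^{\mathsf T}$. Hence the $M_\phi$ are orthonormal, and in particular independent. They span $\cL$ by Lemmas~\ref{lem:triangular} and \ref{lem:layered}, and $M_\phi\equiv T_\phi$ modulo $z\cL$.

Now let $x=\sum p_\psi M_\psi$ with $p_\psi\in\Z[z]$ and $\sum p_\psi^2=1$. Leading coefficients of squares cannot cancel, so all $p_\psi$ are integers. Thus $x=\pm M_\psi$ for a single $\psi$. The class of $x$ modulo $z\cL$ determines both $\psi$ and the sign.
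\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
(1) The element $gM_\phi$ lies in the span of the layered tangles, and $(gM_\phi,gM_\phi)=1$. Modulo $z$ times this span, Lemma~\ref{lem:layered} gives
\[
gM_\phi\equiv gT_\phi\equiv T_{g\phi}.
\]
By Lemma~\ref{lem:orthonormal}, $gM_\phi=M_{g\phi}$.

(2) At each vertex, the isotopy identifies the disk of $D'$ with that of $D$ by a dihedral symmetry. Insert any tangles at the vertices of $D'$, and insert their images under these symmetries at the vertices of $D$. The resulting link diagrams $K'$ and $K$ represent isotopic links. Their blackboard framings differ by $h_e$ half twists along each edge $e$, so the total framings differ by $h/2$. Whatever tangles were inserted, we get
\[
\langle K'\rangle^\rho=a^{h/2}\langle K\rangle^\rho,\qquad \bw(K')=\bw(K)+h/2.
\]
By linearity and part (1), the first identity gives the formula for $\langle D',\Phi\rangle^\rho$.

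For the formula for $\bw$, insert one layered tangle at each vertex. If $\rho=1$, take it to join opposite half-edges, so that the components of $K$ are the curves used to define $\bw(D)$. Then $\bw(K)-\bw(D)$ is the contribution of the crossings inside the inserted tangles. Rigid motions preserve the signs of crossings, so this equals $\bw(K')-\bw(D')$. Hence $\bw(D')=\bw(D)+h/2$.
\end{proof}

\end{document}
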